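\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[claim]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[claim]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}

\title[Full Pareto Optimality of Cap and Trade]{Full Pareto Optimality of Cap and Trade\\ under Nonconvex Climate Damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a government can reach full Pareto optimality by choosing the emission quota alone, with the division of emission rights fixed and no lump-sum transfers. If climate damage is convex, it can. If not, every quota and every emission tax may fail, however the rights are divided. Our main result is that a lottery over quotas succeeds for arbitrary continuous damage to preferences and technologies, provided agents can trade claims on its outcome. With $n$ risk-averse agents and $r$ convex climate regimes, $\min\{n,r\}$ quotas suffice, and neither bound can be lowered. If the quota can be indexed to a continuous signal, no lottery is needed.
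\end{abstract}

\maketitle

\section{Introduction}

Cap and trade delivers a given level of emissions efficiently. \citet{AD23,AD25} prove this in the Arrow--Debreu model: a quota equilibrium is Pareto optimal among outcomes \emph{with the same total emissions}. The purpose of climate policy, however, is to correct the level of emissions. The first open problem in \citet[Section 4]{AD23} is whether some quota makes equilibrium Pareto optimal among \emph{all} feasible outcomes. In this paper, we show that the answer is yes under convexity and no in general. We then show that a lottery over quotas restores a positive answer with no convexity assumption on the externality.

\subsection{Intuition from Pigouvian Taxation}

The usual prescription equates the price of emissions to the sum of marginal damages. It faces two difficulties.
\begin{enumerate}
\item Damages measured in money depend on the distribution of income. That distribution depends on the quota, through profits, factor prices and the value of emission rights.
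\item Damage need not be convex. Tipping points are one reason. Moreover, externalities that harm production are a basic source of nonconvexity \citep{Starrett,BB}. The marginal condition may therefore select an outcome far from any optimum.
\end{enumerate}
Lump-sum transfers remove both difficulties: one picks a Pareto optimum, freezes its emissions, and applies the classical Second Welfare Theorem. But a government running cap and trade controls only the quota and, perhaps, the division of the rights. It may find that the incomes generated by a tight quota call for a loose one, while the incomes generated by a loose quota call for a tight one. This is a reversal of the kind found by \citet{Scitovsky}.

Suppose instead that the government announces probabilities for several quotas, and agents hedge before the quota is drawn. Their trades move income between the possible outcomes, at market prices and without compulsion. We show that the probabilities can be chosen so that these voluntary trades supply exactly the transfers that optimality requires.

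\subsection{Summary of the Results}

\begin{enumerate}
\item Fix any continuous rule for dividing emission rights, such as grandfathering or equal rebates, and let emissions affect utilities and production sets in any continuous way. Under boundedness and survival conditions, there is a lottery over quotas with a fully Pareto optimal equilibrium (Theorem~\ref{main}). Optimality holds both before and after the draw. The lottery uses at most $\min\{n,r\}$ quotas, where $n$ is the number of agents and $r$ is the number of ranges of emissions on each of which the economy is convex.
\item One futures contract on the quota, traded repeatedly, provides all the necessary hedging (Corollary~\ref{futures}). If one tipping point separates two convex regimes, two quotas and one round of futures trading suffice.
\item The bounds are sharp. In Example~\ref{ex1}, no single quota or tax works. In Example~\ref{ex2}, no lottery over fewer than $n$ quotas works, even if optimality is required only after the draw. Both conclusions hold for every division of the rights.
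\item In convex economies one quota suffices, even for preferences with no utility representation (Theorem~\ref{convex}).
\item The government need not randomize if it can index the quota to a continuous signal (Theorem~\ref{signal}). The main theorem also holds over an infinite horizon (Theorem~\ref{infinite}).
\item No quota fixed in advance need make \emph{every} equilibrium optimal, even in a convex economy (Example~\ref{ex3}). There is, however, a procedure for choosing the lottery that has equilibria, all of which are optimal and involve no side payments (Theorem~\ref{procedure}).
\end{enumerate}

\subsection{Comparison with Other Approaches}

\subsubsection{Permit Markets in Convex Economies}
\citet{CHS} show that, for a given total of permits, efficiency restricts how the permits can be divided. \citet{Prat} fixes the shares and adjusts the total, and obtains efficiency in a smooth concave model with one private good. This is the closest earlier result on cap and trade. Theorem~\ref{convex} carries it to general convex economies, by a method descending from the public competitive equilibrium of \citet{Foley}. These arguments rely on convexity in emissions.

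\subsubsection{Nonconvex Public Decisions}
\citet{MC80} and \citet{HV} decentralize efficient nonconvex public decisions by means of personalized charges. When the rule for distributing income is fixed, \citet{Guesnerie} and \citet{BH} show that every marginal cost pricing equilibrium can be inefficient. Example~\ref{ex1} is the counterpart of their examples for emissions. Theorem~\ref{main} and Corollary~\ref{public} show that this obstruction disappears once the public decision can be randomized and hedged.

\subsubsection{Lotteries}
Lotteries are a familiar remedy for nonconvexities in private choices \citep{PT,SW}. \citet{GP} price lotteries over public outcomes, using personalized Lindahl prices. \citet{CT} obtain efficient envy-free lotteries by a fixed point in welfare weights, and \citet{MY} study trade in claims on the outcome of an election. In Theorem~\ref{main}, all agents face the same prices, nobody pays for the lottery, and ownership is left as it is. The proof uses the welfare-weight method of \citet{Negishi} and \citet{Shapley}, with the probabilities of the quotas as additional unknowns that balance the budgets.

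\subsection{Structure of the Paper}

Section~\ref{secmodel} presents the model, the main theorem and the examples. Section~\ref{secext} treats indexed quotas, the infinite horizon, and the procedure for choosing the quota. Section~\ref{secconc} concludes. Appendix~\ref{appconvex} proves Theorem~\ref{convex}, and Appendix~\ref{appex} proves the claims made in the examples.

\section{Production Economy with Contingent Quota}\label{secmodel}

There are $\ell$ commodities, of which the first $k$ are regulated. A \emph{quota} is a vector $v\in\R^k_+$ of total net emissions, and $E(v)=(v,0)\in\R^\ell$. Commodities may be dated, so $v$ may be an entire emission path.

\begin{definition}\label{defeco}
A \emph{production economy with variable quota} is a list
\[
\mathcal E=\{(X_\om,u_\om,e_\om,\theta_\om,\rho_\om)_{\om\in\Omega},(Y_j)_{j\in J}\}
\]
with the following properties.
\begin{enumerate}[(a)]
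\item $\Omega$ is a set of $n$ agents. Agent $\om$ has a nonempty closed convex consumption set $X_\om\subset\R^\ell_+$ and an endowment $e_\om\in\R^\ell_+$.
\item Agent $\om$ maximizes the expectation of a continuous function $u_\om:X_\om\times\R^k_+\to\R$. For each $v$, the function $u_\om(\cdot,v)$ is concave.
\item $J$ is a finite set of firms. When total emissions are $v$, firm $j$ has a nonempty convex production set $Y_j(v)\subset\R^\ell$. The correspondence $Y_j$ has closed graph and is lower hemicontinuous. The shares $\theta_{\om j}\ge0$ satisfy $\sum_\om\theta_{\om j}=1$.
\item The \emph{rights rule} consists of continuous maps $\rho_\om:\R^k_+\to\R^k_+$ with $\sum_\om\rho_\om(v)=v$.
\end{enumerate}
\end{definition}

Write $e_\om(v)=e_\om-E(\rho_\om(v))$. At prices $p$, the price of emitting is $t=-(p_1,\dots,p_k)$. Hence $p\cdot e_\om(v)=p\cdot e_\om+t\cdot\rho_\om(v)$ is the value of the agent's endowment and rights.

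A \emph{plan} is a triple $(v,x,y)$ with $x_\om\in X_\om$ and $y_j\in Y_j(v)$ for all $\om$ and $j$. Its excess demand, and agent $\om$'s \emph{budget surplus} at prices $p$, are
\begin{align*}
z(v,x,y)&=\sum_\om x_\om-\sum_\om e_\om(v)-\sum_jy_j,\\
b_\om(v,x,y,p)&=p\cdot\Big(e_\om(v)+\sum_j\theta_{\om j}y_j-x_\om\Big).
\end{align*}
The plan is \emph{feasible} if $z=0$. Note that $z$ is affine, since $\sum_\om e_\om(v)=\sum_\om e_\om-E(v)$, and that $\sum_\om b_\om=-p\cdot z$.

\begin{definition}\label{defeq}
A \emph{contingent quota} is a finitely supported probability $\pi$ on $\R^k_+$. An \emph{equilibrium} for $\pi$ assigns to each $v$ in its support a feasible plan $(v,x(v),y(v))$ and prices $p(v)\ne0$ such that:
\begin{enumerate}
\item $y_j(v)$ maximizes $p(v)\cdot y$ on $Y_j(v)$;
\item $x_\om(\cdot)$ maximizes $\sum_v\pi(v)u_\om(x_\om(v),v)$ among $X_\om$-valued functions satisfying
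\begin{equation}\label{budget}
\sum_v\pi(v)\,b_\om\big(v,x(v),y(v),p(v)\big)\ge0.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
The model is related to that of \citet{AD23} as follows.
\begin{enumerate}
\item If $\pi$ is a point mass at $v$, Definition~\ref{defeq} is their \emph{quota equilibrium} with $m=-v$ and no free disposal. Their firm quotas and rebate shares give $\rho_\om=-\sum_j\theta_{\om j}m^{(j)}$, where the sum includes the government firm. Free disposal of a commodity can be included as an additional firm.
\item In general, Definition~\ref{defeq} is an ordinary Arrow--Debreu equilibrium in which delivery contingent on quota $v$ costs $\pi(v)p(v)$. The government announces $\pi$, draws the quota, and takes no other action.
\item We allow emissions to damage production. Nothing beyond continuity is assumed about the dependence of $u_\om$ and $Y_j$ on $v$.
\end{enumerate}
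\end{remark}

\begin{definition}
A feasible plan is \emph{fully Pareto optimal} if no feasible plan, with any emissions, Pareto dominates it. An equilibrium is \emph{ex post Pareto optimal} if each of its plans is fully Pareto optimal. It is \emph{ex ante Pareto optimal} if no finite lottery over feasible plans Pareto dominates it in expected utility.
\end{definition}

Ex ante optimality implies ex post optimality, since a dominated plan could be replaced within the lottery.

\subsection{Existence of a Pareto Optimal Contingent Quota}

Extreme quotas may be infeasible, so we impose assumptions only on the quotas that matter. A nonempty compact set $V\subset\R^k_+$ is \emph{sufficient} if, for every feasible plan, all agents weakly prefer to it one and the same finite lottery over feasible plans with emissions in $V$. For instance, a box $[0,\bar v]^k$ is sufficient if emissions beyond $\bar v$ only add damage.

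A \emph{regime} is a nonempty compact convex set $R\subset V$ such that each $u_\om$ is concave on $X_\om\times R$ and each set $\{(v,y):v\in R,\ y\in Y_j(v)\}$ is convex. Every singleton is a regime. Let $r\le\infty$ be the least number of regimes that cover $V$. Finally, the set of bundles that agent $\om$ can spare is
\[
S_\om(v)=e_\om(v)+\sum_j\theta_{\om j}Y_j(v)-X_\om .
\]

\begin{theorem}\label{main}
Let $\mathcal E$ be a production economy with variable quota, and let $V$ be sufficient. Suppose that:
\begin{enumerate}[(i)]
\item the feasible plans with emissions in $V$ form a bounded set;
\item $0\in S_\om(v)$ for all $\om\in\Omega$ and $v\in V$;
\item $0$ is interior to $\sum_\om S_\om(v)$ for all $v\in V$;
\item at every feasible plan $(v,x,y)$ with $v\in V$:
\begin{itemize}
\item no $x_\om$ maximizes $u_\om(\cdot,v)$ on $X_\om$;
\item for every nonempty proper subset $I\subset\Omega$, there are $i\in I$, $h\notin I$ and $s\in S_h(v)$ with $x_i+s\in X_i$ and $u_i(x_i+s,v)>u_i(x_i,v)$.
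\end{itemize}
\end{enumerate}
Then some contingent quota, supported on at most $\min\{n,r\}$ points of $V$, has an equilibrium that is ex ante and ex post Pareto optimal.
\end{theorem}

\begin{remark}
The conditions are of the kind already needed for existence at a single quota. Condition (ii) is survival, (iii) is strict feasibility, and (iv) is nonsatiation together with irreducibility in the spirit of \citet{McKenzie}.

In particular, suppose as in Theorem~1 of \citet{AD23} that agents survive and are not satiated, that $0$ is interior to $S_{\om_0}(v)$ for some agent $\om_0$, and that $\om_0$ always gains from more of a commodity that everyone can spare. Then (iii) holds. So does (iv): if $\om_0\in I$, take $i=\om_0$, and otherwise take $h=\om_0$ and let $s$ be a small step toward a bundle that $i$ prefers.
\end{remark}

The proof has three steps. We attach prices to the plans that maximize a weighted sum of utilities. We then find weights at which the budget surpluses of the globally best plans average to zero. Finally, we use the coefficients of this average as the probabilities of the quotas.

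\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be the unit simplex in $\R^\Omega$, and put $U_\alpha(v,x)=\sum_\om\alpha_\om u_\om(x_\om,v)$ for $\alpha\in A$. Since each $Y_j(v)$ is convex, the values of $z$ on plans with emissions $v$ form the set $-\sum_\om S_\om(v)$. By (i) and (ii), the feasible plans with emissions in a nonempty compact set $R\subset V$ form a nonempty compact set. Let $W(\alpha,R)$ be the maximum of $U_\alpha$ on this set. It is continuous in $\alpha$.

For a regime $R$, let $K(\alpha,R)$ be the set of all $\xi=(v,x,y,p)$ such that $(v,x,y)$ is feasible, $v\in R$, and
\begin{equation}\label{support}
U_\alpha(v',x')-p\cdot z(v',x',y')\le U_\alpha(v,x)
\quad\text{for all plans $(v',x',y')$ with }v'\in R.
\end{equation}
When $R=\{v\}$ we write $W(\alpha,v)$ and $K(\alpha,v)$. An element of $K(\alpha,R)$ with emissions $v$ belongs to $K(\alpha,v)$.

\begin{claim}\label{c1}
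$K(\alpha,R)$ is the product of the set of feasible plans attaining $W(\alpha,R)$ and a nonempty convex set of prices. It is convex, and it has closed graph in $\alpha$.
\end{claim}

\begin{proof}
Applying \eqref{support} to feasible plans gives $U_\alpha(v,x)=W(\alpha,R)$. With this value on the right, \eqref{support} is a family of linear inequalities in $p$ alone. This gives the product structure. The plans with emissions in $R$ form a convex set on which $U_\alpha$ is concave and $z$ is affine, so the set of maximizers is convex too. Feasibility and \eqref{support} are preserved under limits, so the graph is closed.

It remains to find a price. Let $\varphi(\zeta)$ be the supremum of $U_\alpha$ over plans with emissions in $R$ and $z=\zeta$. The function $\varphi$ is concave and finite at $0$, and by (iii) it exceeds $-\infty$ near $0$. It therefore has a supergradient $p$ at $0$. The inequality $\varphi(\zeta)\le\varphi(0)+p\cdot\zeta$ is \eqref{support}.
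\end{proof}

For fixed $v$, the left side of \eqref{support} separates across agents and firms. Hence a feasible plan and a price $p$ form an element of $K(\alpha,v)$ if and only if, for all $\om$ and $j$,
\begin{equation}\label{separate}
\begin{aligned}
\alpha_\om u_\om(x',v)-p\cdot x'&\le\alpha_\om u_\om(x_\om,v)-p\cdot x_\om&&\text{for all }x'\in X_\om,\\
p\cdot y'&\le p\cdot y_j&&\text{for all }y'\in Y_j(v).
\end{aligned}
\end{equation}

\begin{claim}\label{c2}
Let $\xi=(v,x,y,p)\in K(\alpha,v)$.
\begin{enumerate}[(a)]
\item We have $p\ne0$ and $\sum_\om b_\om(\xi)=0$.
\item If $\alpha_h=0$, then $b_h(\xi)\ge0$. If there are such $h$, the inequality is strict for at least one of them.
\item The map $b=(b_\om)_{\om\in\Omega}$ is affine on $K(\alpha,v)$.
\end{enumerate}
\end{claim}

\begin{proof}
If $p=0$, then \eqref{separate} makes an agent with positive weight satiated, contrary to (iv). Feasibility gives the rest of (a).

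If $\alpha_h=0$, then $x_h$ minimizes cost on $X_h$, so $b_h(\xi)=\max\{p\cdot s:s\in S_h(v)\}$. This is nonnegative by (ii). Now apply (iv) to $I=\{i:\alpha_i>0\}$. By \eqref{separate}, the resulting $s\in S_h(v)$ has $p\cdot s>0$. This proves (b).

Let $(v,x',y',p')$ be another element of $K(\alpha,v)$. By the product structure, both plans satisfy \eqref{separate} at both prices. Thus
\[
p\cdot(x_\om-x'_\om)=\alpha_\om\big(u_\om(x_\om,v)-u_\om(x'_\om,v)\big)=p'\cdot(x_\om-x'_\om),
\]
and $p\cdot(y_j-y'_j)=0=p'\cdot(y_j-y'_j)$. So the quadratic term of $b_\om$ vanishes on the segment joining the two elements, which proves (c).
\end{proof}

\begin{claim}\label{c3}
The set $\Gamma=\{(\alpha,\xi):\alpha\in A,\ \xi\in K(\alpha,v)\text{ for some }v\in V\}$ is compact.
\end{claim}

\begin{proof}
Take a sequence $(\alpha^m,v^m,x^m,y^m,p^m)$ in $\Gamma$. By (i), we may assume that $\alpha^m\to\alpha$ and that the plans converge to a feasible plan $(v,x,y)$. By lower hemicontinuity, every $y'\in Y_j(v)$ is a limit of points of $Y_j(v^m)$. So if a subsequence of $p^m$ converges, \eqref{separate} passes to the limit and we are done.

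Otherwise we may assume that $\|p^m\|\to\infty$ and $p^m/\|p^m\|\to q\neq0$. Divide \eqref{separate} by $\|p^m\|$ and take limits. Then $x_\om$ minimizes $q\cdot x'$ on $X_\om$, and $y_j$ maximizes $q\cdot y'$ on $Y_j(v)$. Hence $q\cdot s\le-q\cdot z(v,x,y)=0$ for all $s\in\sum_\om S_\om(v)$, contrary to (iii).
\end{proof}

\begin{claim}\label{c4}
Let $C$ be compact and convex, and let $g:C\to\R^\Omega$ be continuous. Let $\Phi$ be a correspondence from $A$ to $C$ with closed graph and nonempty convex values. Suppose that whenever $\eta\in\Phi(\alpha)$, we have $\sum_\om g_\om(\eta)=0$, and $g_h(\eta)\ge0$ for all $h$ with $\alpha_h=0$. Then $g(\eta)=0$ for some $\alpha\in A$ and $\eta\in\Phi(\alpha)$.
\end{claim}

\begin{proof}
Apply Kakutani's theorem to $(\alpha,\eta)\mapsto\{\operatorname{proj}_A(\alpha+g(\eta))\}\times\Phi(\alpha)$. At a fixed point, $\alpha$ maximizes $\alpha'\mapsto g(\eta)\cdot\alpha'$ on $A$. So $g_\om(\eta)=\max_ig_i(\eta)\ge0$ whenever $\alpha_\om>0$. The other coordinates are nonnegative by assumption. Since the coordinates sum to zero, they all vanish.
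\end{proof}

Let $M(\alpha)$ be the set of $\xi=(v,x,y,p)$ with $(\alpha,\xi)\in\Gamma$ and $U_\alpha(v,x)=W(\alpha,V)$. By Claims~\ref{c1} and~\ref{c3}, $M$ has nonempty values and compact graph.

\begin{claim}\label{c5}
There are $\alpha\in A$, a number $N\le\min\{n,r\}$, elements $\xi^1,\dots,\xi^N$ of $M(\alpha)$ with distinct emissions, and positive probabilities $\pi_1,\dots,\pi_N$ such that
\begin{equation}\label{balance}
\sum_c\pi_c\,b(\xi^c)=0.
\end{equation}
\end{claim}

\begin{proof}
If $r=\infty$, let $\Phi(\alpha)$ be the convex hull of $b(M(\alpha))$, and let $g$ be the identity. The graph of $\Phi$ is compact by Carath\'eodory's theorem. Claims~\ref{c2} and~\ref{c4} give \eqref{balance} with finitely many terms.

If regimes $R_1,\dots,R_r$ cover $V$, take instead
\[
\Phi(\alpha)=P(\alpha)\times\prod_{c=1}^rK(\alpha,R_c),
\qquad g(\pi,\xi^1,\dots,\xi^r)=\sum_c\pi_c\,b(\xi^c).
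\]
Here $P(\alpha)$ is the set of probability vectors with $\sum_c\pi_cW(\alpha,R_c)=W(\alpha,V)$. The hypotheses of Claim~\ref{c4} follow from Claims~\ref{c1}--\ref{c3}. If $\pi_c>0$, then $W(\alpha,R_c)=W(\alpha,V)$, so $\xi^c\in M(\alpha)$. We obtain \eqref{balance} with at most $r$ terms.

In either case, the vectors $b(\xi^c)$ lie in a subspace of dimension $n-1$. By Carath\'eodory's theorem, $0$ is a convex combination of at most $n$ of them. If several of the remaining $\xi^c$ have the same emissions, replace them by their weighted average. The average lies in $M(\alpha)$ by Claim~\ref{c1}, and \eqref{balance} is preserved by Claim~\ref{c2}(c).
\end{proof}

Take the objects given by Claim~\ref{c5}. Every weight $\alpha_\om$ is positive. Otherwise, by Claim~\ref{c2}(b), the agents with zero weight would have a positive total surplus at every $\xi^c$, contrary to \eqref{balance}.

Let $\pi$ give probability $\pi_c$ to the emissions $v$ of $\xi^c$, and write $\xi^c=(v,x(v),y(v),p(v))$. Markets clear, firms maximize profit by \eqref{separate}, and \eqref{budget} holds with equality. If $x'(\cdot)$ satisfies agent $\om$'s budget constraint, then \eqref{separate} gives
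\[
\alpha_\om\sum_v\pi(v)\big[u_\om(x'(v),v)-u_\om(x_\om(v),v)\big]
\le\sum_v\pi(v)\,p(v)\cdot\big(x'(v)-x_\om(v)\big)\le0.
\]
So we have an equilibrium. Since $V$ is sufficient, $U_\alpha\le W(\alpha,V)$ on all feasible plans, whatever their emissions. Each equilibrium plan attains this bound, and all weights are positive. Hence the equilibrium is ex ante Pareto optimal.
\end{proof}

A full set of contingent commodity markets is not needed. The following is an instance of the spanning arguments of \citet{Arrow} and \citet{Kreps}.

\begin{corollary}\label{futures}
The equilibrium of Theorem~\ref{main}, with $N$ quotas, can be realized by spot markets and one futures contract on a linear index of the quota, traded $\lceil\log_2N\rceil$ times.
\end{corollary}

\begin{proof}
Let spot prices be $p(v)/\|p(v)\|$, and let $Q(v)$ be the probability proportional to $\pi(v)\|p(v)\|$. Choose a linear index $f$ that separates the $N$ quotas, and order the quotas by $f$. The government reveals the quota in $\lceil\log_2N\rceil$ announcements. Each says whether it lies in the lower or the upper half of the remaining list.

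After $d$ announcements, let the futures price $f_d$ be the conditional $Q$-expectation of $f$. An agent who then holds $h_d$ contracts enters the spot market with the total gain $\sum_dh_d(f_{d+1}-f_d)$. Every such gain has $Q$-mean zero. Conversely, $f_{d+1}$ differs across the two branches of each split. So every random variable with $Q$-mean zero is the gain of some strategy, which can be chosen linearly in that variable.

The affordable consumption plans are therefore exactly those satisfying \eqref{budget}. Agent $\om$ finances her equilibrium plan with the gain $-b_\om/\|p(v)\|$. These gains sum to zero over the agents, so the futures market clears.
\end{proof}

The bound $n$ does not depend on the public decision being a quota.

\begin{corollary}\label{public}
Let $V$ be any nonempty compact metric space of public decisions. Let $u_\om$ and $Y_j$ depend on $v\in V$ as in Definition~\ref{defeco}, and let $e_\om:V\to\R^\ell$ be any continuous functions. Under \textup{(i)--(iv)}, some lottery over at most $n$ decisions has an equilibrium that is ex ante and ex post Pareto optimal, relative to all plans with decisions in $V$.
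\end{corollary}

\begin{proof}
The argument given for $r=\infty$ uses only singleton regimes, and it uses no other property of $V$ or of $e_\om(v)$.
\end{proof}

\begin{remark}
Let $V\subset\R^\ell$ be a nonconvex set of plans for a public firm whose losses are shared in fixed proportions. Thus $e_\om(v)=e_\om+\theta_{\om0}v$, and nothing else depends on $v$. This is the kind of economy studied by \citet{Guesnerie}. Let $\psi(w)$ be the supremum of $U_\alpha$ when the public firm supplies $w$. Each plan $v$ in our lottery maximizes $\psi$ on $V$, and $p(v)$ is a supergradient of $\psi$ at $v$ by \eqref{support}. If $\psi$ is differentiable there, then $p(v)$ is normal to $V$ at $v$. In that case the Pareto optimal equilibrium of Corollary~\ref{public} prices at marginal cost.
\end{remark}

When $r=1$, Theorem~\ref{main} gives an ordinary quota equilibrium. In this case, utility functions can be dispensed with. Following \citet{AD23}, a plan \emph{strongly Pareto dominates} another if every agent strictly prefers it. It \emph{Pareto dominates} another if some agent strictly prefers it and no agent strictly prefers the other.

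\begin{theorem}\label{convex}
Let $V$ be nonempty, compact and convex, and let each $Y_j$ have convex graph over $V$. Replace $u_\om$ by an irreflexive relation $\succ_\om$ on $X_\om\times V$ with relatively open graph and convex upper sections, such that $a\succ_\om a'$ implies $\lambda a+(1-\lambda)a'\succ_\om a'$ for $0<\lambda\le1$. Suppose that:
\begin{itemize}
\item \textup{(i)} holds, and \textup{(iv)} holds with $\succ_\om$ in place of utility comparisons;
\item \textup{(ii)} holds, using production vectors that are bounded independently of $v$;
\item \textup{(iii)} holds for at least one $v\in V$.
\end{itemize}
Then some $v\in V$ has a quota equilibrium that is not strongly Pareto dominated by any feasible plan with emissions in $V$. If the preferences are negatively transitive, it is not Pareto dominated by any such plan.
\end{theorem}

The proof is in Appendix~\ref{appconvex}. Since (iii) is needed at only one quota, $V$ may be the whole set of feasible emissions, in which case the conclusion is full Pareto optimality.

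\subsection{Examples of Production Economies with Contingent Quota}

In all three examples, there is one pollutant, no agent likes it, and production sets do not depend on it. The examples therefore lie within the model of \citet{AD23}. The claims are proved in Appendix~\ref{appex}.

\begin{example}\label{ex1}
The commodities are $\mathrm{CO}_2$ and electricity. Two agents have consumption set $\{0\}\times\R_+$ and are endowed with $1$ and $8$ units of electricity. Agent~1 owns the only firm, whose production set is
\[
Y=\{(w,y)\in\R^2:y\le w-w^2/60\}.
\]
An agent who consumes $x$ units of electricity has utility $a_i(v)x$, where
\[
a_1(v)=1-\tfrac34\min\{v,1\},\qquad a_2(v)=1-\tfrac12\min\{v,1\}.
\]
Thus the first unit of emissions tips the climate, and further units do no further harm.

\begin{claim}\label{cex1}
For every quota and every division of the rights, every quota equilibrium is strongly Pareto dominated. The same holds for every emission tax equilibrium.
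\end{claim}

Now draw the quota $0$ with probability $3/7$ and the quota $30$ with probability $4/7$. Let $p(0)=(-4,4)$ and $p(30)=(0,3/2)$. In units of electricity, incomes are $(1,8)$ at the first quota and $(16,8)$ at the second. The agents' wealths are therefore $108/7$ and $144/7$.

Utility per unit of expenditure is $1/4$ for both agents at quota $0$. At quota $30$, it is $1/6$ for agent~1 and $1/3$ for agent~2. So agent~1 spends her wealth on the $9$ units available at quota $0$, and agent~2 spends hers on the $24$ units available at quota $30$. Markets clear. Both plans give $4u_1+3u_2=36$, the largest feasible value, so the equilibrium is ex ante Pareto optimal.
\end{example}

\begin{example}\label{ex2}
Let $n\ge2$ and $H=25n^2$. The commodities and consumption sets are as in Example~\ref{ex1}. Each of $n$ agents is endowed with one unit of electricity. For $c=1,\dots,n+1$, firm $c$ has the production set
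\[
Y_c=\{(H^cy,y):0\le y\le H^c\}
\]
and is owned by agent $c+1$ modulo $n$. Firms with a higher index are larger and dirtier. One more firm, owned equally, can vent $\mathrm{CO}_2$: its production set is $\R_+\times\{0\}$. For $c\le n$, put
\[
v_c=\sum_{d=1}^cH^{2d}+H^{c+1},\qquad F_c=n+1+\sum_{d=1}^cH^d.
\]
At quota $v_c$, electricity is maximized by running firms $1,\dots,c$ at capacity and producing one unit in firm $c+1$. The total is then $F_c$. Put also $F_{n+1}=n+\sum_{d=1}^{n+1}H^d$.

Agent $i$ has utility $\sqrt{a_i(v)x}$, where $a_i$ falls in steps. For $c\le n$, let $\gamma_{ic}=2$ if $i=c$ and $\gamma_{ic}=1$ otherwise. Let $\gamma_{i,n+1}=1/2$. Then $a_i$ equals $\gamma_{ic}/F_c$ on the $c$-th of the intervals
\[
[0,v_1],\quad[v_1+1,v_2],\quad\dots,\quad[v_{n-1}+1,v_n],\quad[v_n+1,\infty),
\]
and it is interpolated linearly on the gaps.

\begin{claim}\label{cex2}
For every rights rule, Theorem~\ref{main} applies with $V=\{v_1,\dots,v_n\}$ and $r=n$. Every contingent quota that has an ex post Pareto optimal equilibrium gives positive probability to all of $v_1,\dots,v_n$.
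\end{claim}

The reason is a cycle. Quota $v_c$ is efficient only if agent $c$ is rich, and agent $c$ is rich only if quota $v_{c-1}$ can occur.
\end{example}

\begin{example}\label{ex3}
The commodities are $\mathrm{CO}_2$, electricity, labor and land. Two agents have consumption set $\{0\}\times\R^3_+$ and endowments $(0,1,1,0)$ and $(0,1,0,1)$. Their utilities from $x$ units of electricity are $x-v^2/2$ and $\log(1+x)-v/4$. They own equal shares of two firms,
\[
Y_1=\{(y,y,0,0):y\in\R\},\qquad Y_2=\{(0,y,-y,-y):y\ge0\}.
\]

\begin{claim}\label{cex3}
For every rights rule, Theorem~\ref{main} applies with $V=[0,1]$ and $r=1$. However, every quota has an equilibrium that is not fully Pareto optimal, and no nondegenerate contingent quota has an ex ante Pareto optimal equilibrium.
\end{claim}

So Theorem~\ref{main} cannot be strengthened to say that all equilibria of the chosen contingent quota are optimal.
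\end{example}

\section{Other Ways of Setting the Quota}\label{secext}

\subsection{Indexed Quotas}

A government may be unwilling to draw its climate policy by lot. It need not do so if the economy already faces continuous uncertainty. As in \citet{DWW}, that uncertainty can replace the lottery.

Let $\sigma$ be a public signal, uniformly distributed on $[0,1]$, such as the quantile of a new estimate of climate sensitivity. It is observed after contingent trade and before production. The data $u_\om,e_\om,\rho_\om,Y_j$ may depend on $\sigma$, with the continuity requirements of Definition~\ref{defeco} holding jointly in all variables. An \emph{indexed quota} is a Borel function $v(\sigma)$. Equilibrium and optimality are defined as before, with integrals over $\sigma$ in place of sums over $v$.

\begin{theorem}\label{signal}
Suppose that, for every $\sigma$, the set $V$ is sufficient and \textup{(i)--(iv)} hold, with the bound in \textup{(i)} independent of $\sigma$. Then some indexed quota has an equilibrium that is ex ante and ex post Pareto optimal.
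\end{theorem}

\begin{proof}
Define $M(\alpha,\sigma)$ as before for each $\sigma$. The proof of Claim~\ref{c3} applies with $(v,\sigma)$ in place of $v$. It follows that the function $W(\alpha,v,\sigma)$ has compact graph, so it is continuous. Its maximum over $v\in V$ is then continuous too. Hence $M$ has nonempty values and compact graph, and so does $B(\alpha,\sigma)=b(M(\alpha,\sigma),\sigma)$.

Let $\Phi(\alpha)$ be the set of integrals of Borel selections from $B(\alpha,\cdot)$. For a correspondence $B$ with nonempty values and compact graph, $\Phi$ has nonempty compact convex values and closed graph \citep{Aumann}. By Claims~\ref{c2} and~\ref{c4}, there are $\alpha$ and a selection with integral zero. A continuous map on a compact metric space has a Borel right inverse on its image. Applying this to $(\sigma,\xi)\mapsto(\sigma,b(\xi,\sigma))$, we obtain a Borel function $\xi(\sigma)\in M(\alpha,\sigma)$ with
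\[
\int_0^1b(\xi(\sigma),\sigma)\,d\sigma=0.
\]
This replaces \eqref{balance}. The last two paragraphs of the proof of Theorem~\ref{main} now apply with integrals in place of sums.
\end{proof}

\subsection{Infinite Horizon}

Let the commodities be indexed by the positive integers, for example by listing the goods at the nodes of an event tree in order of date. Any subset of them may be regulated. Bundles and quotas lie in $\ell^\infty$, and prices lie in $\ell^1$. A sequence of bundles or quotas \emph{converges} if it is bounded and converges in each coordinate. We read closedness, compactness and continuity in Section~\ref{secmodel} in this sense, so that agents are impatient as in \citet{Bewley}.

We replace (iii) by the requirement that a small shock in the distant future can be absorbed without changing consumption in the near future.
\begin{enumerate}
\item[(iii$'$)] There are $\delta,L>0$ and integers $h(T)\to\infty$ with the following property. Let $(v,x,y)$ be feasible with $v\in V$, let $T\ge0$, and let $\zeta$ vanish in the first $T$ coordinates, with $\|\zeta\|_\infty\le\delta$. Then some plan $(v,x',y')$ has excess demand $\zeta$, where each $x'_\om$ has norm at most $L$ and agrees with $x_\om$ in the first $h(T)$ coordinates.
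\end{enumerate}

\begin{theorem}\label{infinite}
Theorem~\ref{main} holds over an infinite horizon, with \textup{(iii$'$)} in place of \textup{(iii)}. In particular, a single initial lottery over at most $\min\{n,r\}$ emission paths suffices.
\end{theorem}

\begin{proof}
Enlarge $L$ so that it bounds the feasible plans in (i). Let $\varepsilon_T$ be the supremum of $|u_\om(a,v)-u_\om(a',v)|$ over $\om\in\Omega$, $v\in V$, and $a,a'\in X_\om$ that have norm at most $L$ and agree in the first $h(T)$ coordinates. Closed bounded sets are compact and metrizable in the product topology. So $\varepsilon_T$ is finite, and $\varepsilon_T\to0$ by uniform continuity.

Suppose a norm-continuous linear functional $p$ satisfies \eqref{support} at a feasible plan. For $\zeta$ as in (iii$'$), we get $p(\zeta)\ge-\varepsilon_T$, and the same holds for $-\zeta$. So the restriction of $p$ to the coordinates beyond $T$ has norm at most $\varepsilon_T/\delta$. Therefore $p$ belongs to
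\[
\mathcal P=\Big\{p\in\ell^1:\sum_{i>T}|p_i|\le\varepsilon_T/\delta\text{ for all }T\ge0\Big\}.
\]
This set is convex and norm compact. The pairing $p\cdot x$ is jointly continuous for $p\in\mathcal P$ and $x$ in a bounded set.

Finite dimension of the commodity space entered the proof of Theorem~\ref{main} in three places.
\begin{enumerate}
\item In Claim~\ref{c1}, the concave function $\varphi$ is now finite at $0$ and bounded below on the ball of radius $\delta$, by (iii$'$) with $T=0$. So it is norm continuous at $0$ and has a norm-continuous supergradient there. As just shown, this supergradient lies in $\mathcal P$.
\item In Claim~\ref{c3}, the prices lie in $\mathcal P$ and so have a convergent subsequence. Joint continuity lets \eqref{separate} pass to the limit.
\item In Claim~\ref{c4}, $C$ is now a compact convex subset of a locally convex Hausdorff space, where Kakutani's theorem remains valid \citep{Glicksberg}.
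\end{enumerate}
The surplus vectors still lie in $\R^\Omega$, so the rest of the proof is unchanged.
\end{proof}

\subsection{Negotiated Quotas}

To choose the lottery of Theorem~\ref{main}, the government must know the economy. Even then, Example~\ref{ex3} shows that the market may select another equilibrium. We now let the agents, who may be countries, choose the lottery. The procedure adapts the mechanism of \citet{Walker}. Charges are measured from a forecast, so that they vanish in equilibrium. As in \citet{GL}, agents take market prices and each other's messages as given.

Number the agents modulo $n$, where $n\ge3$. Agent $\om$ submits a finitely supported signed measure $\mu_\om$ on $V$, a function $q_\om:V\to\R$, and a contingent quota $\phi_\om$ on $V$, which is her forecast. The government adopts $\pi=\sum_\om\mu_\om$ if this is a probability, and a fixed quota in $V$ otherwise. Writing $\langle q,\mu\rangle=\sum_vq(v)\mu(v)$, it charges agent $\om$ the fee
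\[
T_\om=\langle\tau_\om,\pi-\phi_{\om+1}\rangle+\|\phi_\om-\pi\|_1,
\qquad\text{where }\tau_\om=q_{\om+1}-q_{\om+2}.
\]
Note that $\sum_\om\tau_\om=0$, and that agent $\om$ has no influence on $\tau_\om$.

A \emph{negotiated equilibrium} consists of messages, nonzero prices $p(v)$ and profit-maximizing $y(v)$ for all $v\in V$, and consumptions that clear the markets on the support of $\pi$. Each agent's message and consumption must jointly maximize her expected utility, subject to \eqref{budget} with $T_\om$ on the right side.

\begin{theorem}\label{procedure}
Under the assumptions of Theorem~\ref{main}, with $n\ge3$, a negotiated equilibrium exists. In every negotiated equilibrium, all fees are zero, and the outcome is an ex ante Pareto optimal equilibrium for the adopted contingent quota.
\end{theorem}

\begin{proof}
Consider a negotiated equilibrium. By (iv) and concavity, an agent whose consumptions belong to feasible plans can raise her utility at arbitrarily small cost. So no agent accepts an avoidable penalty, and $\phi_\om=\pi$ for all $\om$. The fees therefore vanish. Since each agent could change her consumption and keep her message, we have an equilibrium for $\pi$.

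Suppose a lottery over feasible plans Pareto dominates it. By sufficiency, we may take its emissions in $V$. By averaging, we may assume it has one plan $(v,x'(v),y'(v))$ for each quota. Let $\pi'$ be its distribution of emissions. Any agent can bring about $\pi'$ by changing $\mu_\om$, and can forecast it correctly. If she then buys $x'_\om$, the slack in her budget is
\[
D_\om=\sum_v\pi'(v)\,b_\om\big(v,x'(v),y(v),p(v)\big)-\langle\tau_\om,\pi'-\pi\rangle.
\]
Optimality of her equilibrium choice gives $D_\om\le0$, with strict inequality if she strictly prefers the lottery. But feasibility and profit maximization give
\[
\sum_\om D_\om=\sum_v\pi'(v)\sum_jp(v)\cdot\big(y_j(v)-y'_j(v)\big)\ge0,
\]
a contradiction.

For existence, take $\alpha$, $\pi$ and the equilibrium constructed in the proof of Theorem~\ref{main}. Extend it by choosing $(v,x(v),y(v),p(v))\in K(\alpha,v)$ for every other $v\in V$. Put
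\[
G_\om(v)=\alpha_\om u_\om(x_\om(v),v)+b_\om\big(v,x(v),y(v),p(v)\big),
\qquad\tau_\om=G_\om-\tfrac1nW(\alpha,\cdot).
\]
Since $\sum_\om\tau_\om=0$, there are functions $q_\om$ with $q_{\om+1}-q_{\om+2}=\tau_\om$. Let $\mu_\om=\pi/n$ and $\phi_\om=\pi$. Suppose agent $\om$ deviates, bringing about $\pi'$ and buying $x'$. Her fee is at least $\langle\tau_\om,\pi'-\pi\rangle$. By \eqref{separate} and her budget constraint,
\begin{align*}
\alpha_\om\sum_v\pi'(v)u_\om(x'(v),v)
&\le\langle G_\om,\pi'\rangle-\langle\tau_\om,\pi'-\pi\rangle\\
&=\langle G_\om,\pi\rangle+\tfrac1n\langle W(\alpha,\cdot),\pi'-\pi\rangle
\le\langle G_\om,\pi\rangle.
\end{align*}
The last step holds because $\pi$ is supported on maximizers of $W(\alpha,\cdot)$. By \eqref{balance}, $\langle G_\om,\pi\rangle$ is $\alpha_\om$ times her original expected utility. So she does not gain.
\end{proof}

\section{Concluding Remarks and Future Work}\label{secconc}

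Nonconvex climate damage can make every quota and every emission tax inefficient. Once the quota may be contingent and agents may hedge it, full Pareto optimality is compatible with any division of emission rights that satisfies the survival conditions. The division can then be settled on grounds of fairness or politics. Three questions remain open here.
\begin{enumerate}
\item All agents trade before the quota is known. Unborn generations cannot do so, and Theorem~\ref{infinite} covers them only as members of finitely many dynasties. What can be achieved with overlapping generations?
\item Outside the convex case, we assume expected utility. Which other attitudes toward risk and ambiguity preserve Theorem~\ref{main}?
\item The procedure of Theorem~\ref{procedure} relies on Nash behavior, and its fees need not balance out of equilibrium. Is there a simpler institution with the same equilibrium outcomes?
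\end{enumerate}

\appendix

\section{Convex Economies with General Preferences}\label{appconvex}

We use the following theorem of \citet{GM}. Let $C=\prod_iC_i$ be a finite product of nonempty compact convex subsets of Euclidean spaces. Let each $\Psi_i$ be a correspondence from $C$ to $C_i$ with relatively open graph and convex, possibly empty, values. If $c_i\notin\Psi_i(c)$ for all $c$ and $i$, then there is a point at which all the $\Psi_i$ are empty.

In the proof, every agent and firm proposes a quota, and pays a personal price for the difference between that proposal and the government's quota. These payments vanish at the fixed point. To allow negative prices, we use the income adjustment of \citet{Bergstrom}.

\begin{proof}[Proof of Theorem~\ref{convex}]
\emph{Step 1: an auxiliary game.} Restrict consumption and production vectors to a closed ball whose interior contains all those occurring in (i) and those used in (ii). The government chooses $v\in V$. Agent $\om$ chooses $a_\om=(x_\om,v_\om)\in X_\om\times V$. Firm $j$ chooses $v_j\in V$ and $y_j\in Y_j(v_j)$. An auctioneer chooses $p\in\R^\ell$ and, for each $i\in\Omega\cup J$, a vector $q_i$ in the span of $V-V$. The Euclidean norm $\nu$ of $(p,q)$ must be at most $1$.

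Firm $j$ maximizes $p\cdot y_j-q_j\cdot(v_j-v)$. Its maximum $\Pi_j$ is continuous in $(p,q,v)$. The government maximizes $\sum_iq_i\cdot v-p\cdot E(v)$. The auctioneer maximizes
\begin{equation}\label{auction}
p\cdot z(v,x,y)+\sum_iq_i\cdot(v_i-v).
\end{equation}
For these players, let $\Psi$ be the set of strictly better choices. For agent $\om$, define cost and wealth by
\[
\kappa_\om(x',v')=p\cdot x'+q_\om\cdot(v'-v),\qquad
w_\om=p\cdot e_\om(v)+\sum_j\theta_{\om j}\Pi_j+\frac{1-\nu}n.
\]
By (ii), some choice costs at most $w_\om$. If $\kappa_\om(a_\om)>w_\om$, let $\Psi_\om$ be the set of strictly cheaper choices. Otherwise, let $\Psi_\om=\{a:a\succ_\om a_\om,\ \kappa_\om(a)<w_\om\}$. The graph of $\Psi_\om$ is the union of the two open sets
\[
\{\kappa_\om(a_\om)>w_\om,\ \kappa_\om(a)<\kappa_\om(a_\om)\}
\quad\text{and}\quad\{a\succ_\om a_\om,\ \kappa_\om(a)<w_\om\}.
\]
The theorem of Gale and Mas-Colell gives a point at which the firms, the government and the auctioneer maximize, and
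\begin{equation}\label{quasi}
\kappa_\om(a_\om)\le w_\om,\qquad a\succ_\om a_\om\ \Longrightarrow\ \kappa_\om(a)\ge w_\om.
\end{equation}

\emph{Step 2: feasibility.} Summing the budget constraints shows that \eqref{auction} is at most $1-\nu$. If $z\ne0$ or some $v_i\ne v$, the auctioneer's maximum would be positive and would have $\nu=1$. This is impossible, so all proposals equal $v$ and $(v,x,y)$ is feasible.

The chosen vectors are thus interior to the truncating ball. By convexity, the firms' choices are optimal without the truncation. Now let $a\succ_\om a_\om$ be any point of $X_\om\times V$; such a point exists by (iv). Applying \eqref{quasi} to $\lambda a+(1-\lambda)a_\om$ for all small $\lambda>0$ gives $\kappa_\om(a_\om)=w_\om$ and $\kappa_\om(a)\ge w_\om$. So \eqref{quasi} also holds without the truncation. Summing the budget equalities gives $\nu=1$.

\emph{Step 3: every agent has a cheaper point.} Consider any choices $a'_\om=(x'_\om,v'_\om)$ with $\kappa_\om(a'_\om)\ge w_\om$, any choices $(v'_j,y'_j)$ of the firms, and any $v'\in V$. Sum these inequalities and use the optimality of the firms and of the government. This gives
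\begin{equation}\label{sum}
p\cdot z(v',x',y')+\sum_iq_i\cdot(v'_i-v')\ge0,
\end{equation}
with strict inequality if some $\kappa_\om(a'_\om)>w_\om$.

Let $I$ be the set of agents who have a choice costing less than $w_\om$. If $I$ is empty, \eqref{sum} holds for all choices. Setting $v'$ and all $v'_i$ equal to a quota at which (iii) holds gives $p=0$. Varying $v'$ and one $v'_i$, with the other proposals equal to $v'$, shows that $q_i$ is orthogonal to $V-V$. Hence $q=0$, contrary to $\nu=1$. So $I$ is nonempty.

For $\om\in I$, moving slightly toward a cheaper point and using openness strengthens \eqref{quasi} to
\begin{equation}\label{strict}
a\succ_\om a_\om\ \Longrightarrow\ \kappa_\om(a)>w_\om.
\end{equation}
Suppose $I\ne\Omega$, and take $i$, $h$ and $s$ from (iv). By \eqref{strict}, $p\cdot s>0$. Write $s=e_h(v)+\sum_j\theta_{hj}y'_j-x'$, with $y'_j\in Y_j(v)$ and $x'\in X_h$. Then $\kappa_h(x',v)<w_h$, so $h\in I$, a contradiction. Thus \eqref{strict} holds for all agents.

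\emph{Step 4: conclusion.} Restricting all proposals to $v$ shows that $(x,y,p)$ is a quota equilibrium for $v$. Here $p\ne0$ by \eqref{strict} and nonsatiation. If a feasible plan $(v',x',y')$ with $v'\in V$ strongly Pareto dominated it, then \eqref{sum} would hold strictly with all $v'_i=v'$. But its left side would be $0$.

Now let preferences be negatively transitive, and suppose that this plan merely Pareto dominates the equilibrium. By (iv) and convexity, $a'_\om=(x'_\om,v')$ is a limit of points $a\succ_\om a'_\om$. Since $a_\om\not\succ_\om a'_\om$, negative transitivity gives $a\succ_\om a_\om$. Hence $\kappa_\om(a'_\om)\ge w_\om$ for every agent, with strict inequality for one of them by \eqref{strict}. We reach the same contradiction.
\end{proof}

\section{Detailed Analysis of Examples}\label{appex}

In Examples~\ref{ex1} and~\ref{ex2}, utility is an increasing function of $a_i(v)x$. Let $F(v)$ be the largest total of electricity available with emissions $v$. We use the following observation.
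\begin{equation}\label{dom}
\parbox{0.85\textwidth}{If $a_i(v)F(v)<a_i(v')F(v')$ for all $i$, then every feasible plan with emissions $v$ is strongly Pareto dominated by one with emissions $v'$.}
\end{equation}
Indeed, the consumptions $a_i(v)x_i/a_i(v')$ preserve all utilities and total less than $F(v')$. The remainder can be divided among the agents.

\subsection{Detailed Analysis of Example~\ref{ex1}}

\begin{proof}[Proof of Claim~\ref{cex1}]
Here $F(v)=9+v-v^2/60$, which has its unique maximum $24$ at $v=30$. For $0<v\le1$, we have $a_i(v)F(v)\le(1-v/2)(9+v)<9=a_i(0)F(0)$. For $v\ge1$, each $a_i$ is constant. By \eqref{dom}, only the quotas $0$ and $30$ remain.

In any equilibrium electricity has a positive price, which we normalize to $1$. Profit maximization makes the price of emitting $1-v/30$.

At $v=0$, there are no rights and no profit. Consumptions and utilities are both $(1,8)$. The consumptions $(5,19)$ at $v=30$ give the higher utilities $(5/4,19/2)$.

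At $v=30$, rights are worthless and profit is $15$. Consumptions are $(16,8)$ and utilities are $(4,4)$. The consumptions $(9/2,9/2)$ at $v=0$ are better for both agents.

Finally, every emission tax equilibrium is a quota equilibrium in which the rights are divided according to the rebate shares \citep[Theorem 4]{AD23}.
\end{proof}

\subsection{Detailed Analysis of Example~\ref{ex2}}

\begin{proof}[Proof of Claim~\ref{cex2}]
For $c\le n$, we have
\begin{equation}\label{Fc}
H^c\le F_c\le H^c+2nH^{c-1}\le2H^c.
\end{equation}
Hence $F_{c+1}\ge H^{c+1}\ge4F_c$, and each $a_i$ falls by at least half across each gap. The function $F$ has slope at most $1$, and $F_c\ge2$. So for $0<\lambda\le1$,
\[
a_i(v_c+\lambda)F(v_c+\lambda)\le(1-\lambda/2)(1+\lambda/2)\,a_i(v_c)F_c<a_i(v_c)F_c.
\]
On each of the first $n$ intervals, $a_i$ is constant and $F$ is strictly increasing. On the last interval, $a_iF\le1/2<a_i(v_n)F_n$. By \eqref{dom}, every feasible plan with emissions outside $V$ is strongly dominated by one with emissions in $V$. So $V$ is sufficient.

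Condition (i) is clear. Each agent can vent her rights and can spare electricity, which gives (ii) and (iv). Condition (iii) holds because $\sum_iS_i(v)\supset[-v,\infty)\times(-\infty,n]$.

Now take an ex post Pareto optimal equilibrium. Its support lies in $V$, and total consumption at $v_c$ is $F_c$. Let $s_i(v_c)$ be agent $i$'s share of this total.

\emph{Incomes.} At $v_c$, firm $c+1$ operates strictly between zero and capacity. So the price of emitting is $H^{-c-1}$ units of electricity, and firm $c$ earns $H^c-H^{c-1}$. All components of income are nonnegative, and they total $F_c$. By \eqref{Fc}, an agent who does not own firm $c$ receives a share of income at most
\[
\frac{2n+1}H<\frac1{8n}.
\]

\emph{Risk sharing.} Let $p_2(v)>0$ be the price of electricity. Every agent has positive wealth. Her first-order conditions give $x_i(v)=\beta_ia_i(v)/p_2(v)^2$ on the support, for some $\beta_i>0$. Rescale $\beta$ to have sum $1$. Then
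\[
s_i(v_c)=\frac{\beta_i\gamma_{ic}}{\sum_h\beta_h\gamma_{hc}}\in[\beta_i/2,\,2\beta_i].
\]

\emph{Optimality.} Let $v_c$ be in the support, and let $h\ne c$. To preserve all utilities after moving from $v_c$ to $v_h$ requires the fraction
\[
\sum_is_i(v_c)\frac{\gamma_{ic}}{\gamma_{ih}}=1+s_c(v_c)-\tfrac12s_h(v_c)
\]
of $F_h$. This fraction must be at least $1$. So $s_c(v_c)\ge s_h(v_c)/2$ for all $h$, and therefore $s_c(v_c)\ge1/(2n)$. It follows that $\beta_c\ge1/(4n)$. Hence agent $c$ consumes a share of at least $1/(8n)$ at every quota in the support.

If $v_{c-1}$ (with the index taken modulo $n$) were not in the support, agent $c$ would spend more than her income at every quota, contrary to \eqref{budget}. The support is thus nonempty and closed under $c\mapsto c-1$, so it is all of $V$.
\end{proof}

\subsection{Detailed Analysis of Example~\ref{ex3}}

\begin{proof}[Proof of Claim~\ref{cex3}]
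The largest total of electricity is $3+v$. Given a feasible plan with $v>1$, first raise total consumption to this level. Then lower $v$ to $1$, taking the lost electricity from agent~1 as long as she has any, and afterwards from agent~2. Agent~1 does not lose, since her marginal damage is at least $1$. Agent~2 does not lose, since she pays only when her marginal utility is $1/(4+v)<1/4$. So $[0,1]$ is sufficient, and it is a regime.

Condition (i) is clear. Firm~1 lets each agent use her rights, every agent can spare electricity, and all unregulated commodities are in positive supply. This gives (ii)--(iv).

Fix $v\ge0$ and rights $\rho_1+\rho_2=v$. For every $\beta\in(0,1)$, there is a quota equilibrium with prices $(-1,1,\beta,1-\beta)$ and electricity consumptions
\[
x_1=1+\rho_1+\beta,\qquad x_2=2+\rho_2-\beta.
\]
A marginal unit of emissions yields one unit of electricity, and it causes damage worth $v+(1+x_2)/4$ units. If $v>0$, optimality requires these to be equal, which happens for at most one $\beta$. If $v=0$, the damage is $(3-\beta)/4<1$, so a small increase in emissions can benefit both agents.

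Finally, the feasible plans form a convex set, both utilities are concave, and agent~1's is strictly concave in $v$. So a lottery with nondegenerate emissions is Pareto dominated by its mean.
\end{proof}

\end{document}
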